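\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\cR}{\mathcal R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Chiral rigidity of Einstein 4-manifolds from Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the curvature operator of a compact oriented Einstein 4-manifold is negative definite on self-dual 2-forms. Fine, Krasnov and Singer proved that the metric is then locally rigid. We give a short, self-contained proof which needs no action functional, no spinors and no Weitzenb\"ock formula for the linearised Einstein operator. To a transverse traceless deformation we attach an explicit 3-form. Cartan's structure equations show that its exterior derivative is a sum of squares, and Stokes' theorem then forces the deformation to vanish.
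\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}

Consider a Riemannian metric $g$ on a compact manifold $M$ which solves Einstein's equation
\begin{equation}\label{Einstein}
\Ric(g)=\Lambda g
\end{equation}
for a constant $\Lambda$. (Manifolds have no boundary and all tensors are smooth.) Pulling $g$ back by diffeomorphisms produces more solutions, and one would like to know when these are the only ones nearby. We use the terminology of \cite{FKS}.

\begin{definition}
For a symmetric 2-tensor $h$, put $g_t=g+th$ and
\[
D_g(h)=\frac{\diff}{\diff t}\Big|_{t=0}\big(\Ric(g_t)-\Lambda g_t\big).
\]
We call $h$ an \emph{infinitesimal Einstein deformation} when $D_g(h)=0$. We call $g$ \emph{locally rigid} when every such $h$ is the Lie derivative $L_vg$ along some vector field $v$.
\end{definition}

A standard slice argument shows that a locally rigid metric is isolated, up to diffeomorphism, among the solutions of~\eqref{Einstein}; see \cite[Chapter 12]{Besse}.

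Now let $M$ be oriented and of dimension four. With respect to the splitting $\Lambda^2=\Lambda^+\oplus\Lambda^-$ into self-dual and anti-self-dual forms, the curvature operator of any metric has blocks
\begin{equation}\label{blocks}
\Rm=\begin{pmatrix}R_+&C^*\\ C&R_-\end{pmatrix}.
\end{equation}
Our sign convention gives $\Rm=\Id$ on the unit sphere. We need two textbook facts about these blocks \cite[Chapter 1]{Besse}: the scalar curvature equals $4\tr R_\pm$, and in an oriented orthonormal frame $C$ is a universal linear function of the trace-free Ricci tensor. So an Einstein metric has $C=0$ and $\tr R_\pm=\Lambda$.

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Fine--Krasnov--Singer \cite{FKS}]\label{main}
An Einstein metric on a compact oriented 4-manifold is locally rigid if $R_+$ is everywhere negative definite, or if $R_-$ is.
\end{theorem}

The model for this is Koiso's theorem \cite{Koiso} that compact Einstein manifolds of negative sectional curvature and dimension at least three are locally rigid. Koiso's hypothesis involves both $R_+$ and $R_-$, whereas Theorem~\ref{main} asks for a sign on just one of them.

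\subsection{Outline of the proof}

We know of three earlier routes to Theorem~\ref{main}. The original one \cite{FKS} describes $g$ as a critical point of the pure connection action and computes the Hessian there. It fixes the gauge by an index argument for a non-self-adjoint elliptic operator, and then lifts deformations of the metric to deformations of the connection. More recently, Artacho \cite{Artacho} proved the stronger statement that $g$ is strictly linearly stable, by applying his Bochner-type formula \cite{Artacho2} to a parallel spin$^h$ spinor.

The shortest of the three goes through an older identity of Biquard and Rollin \cite[(4.6)]{BR}; see also \cite[\S1]{BO}. Regarding trace-free symmetric tensors as anti-self-dual 2-forms with values in $\Lambda^+$, it reads
\begin{equation}\label{BR}
\tfrac12\nabla^*\nabla-\mathring R=\diff_-\diff_-^*-R_+ ,
\end{equation}
where $\mathring R$ is the action of curvature on symmetric tensors. Biquard and Rollin applied this to non-compact self-dual metrics. But the left-hand side agrees with $D_g$ on transverse traceless tensors, so Theorem~\ref{main} follows too. The work in this route lies in computing $D_g$ and proving~\eqref{BR}. The latter takes the Weitzenb\"ock formula for bundle-valued 2-forms, the decomposition of $\mathring R$, and a comparison of two actions of the Weyl tensor, after which the unwanted half of the curvature cancels.

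Our proof omits all of these steps. A transverse traceless deformation $h$ moves an orthonormal frame $\omega_i$ of $\Lambda^+$ by anti-self-dual forms $\sigma_i$, and moves the corresponding connection forms by 1-forms $a_i$. Take the $\omega_i$ to be eigenvectors of $R_+$ at a point, with eigenvalues $\lambda_i$. Differentiating Cartan's two structure equations gives, at that point,
\[
\diff^*\sigma_i=a_i,\qquad (\diff a_i)^-=\lambda_i\sigma_i ,
\]
and therefore
\[
\diff\Big(\sum_i a_i\wedge\sigma_i\Big)=\sum_i\big(|a_i|^2-\lambda_i|\sigma_i|^2\big)\,\dvol .
\]
When every $\lambda_i$ is negative, Stokes' theorem gives $\sigma_i=0$ and so $h=0$.

The ingredients have precedents. Over a hyperk\"ahler metric, where $R_+=0$, the two first order equations appear in work of Biquard \cite[\S1]{Biquard}. The second is also a component of the linearised Plebanski equations of \cite{FKS}. The integral identity we reach is a form of~\eqref{BR}, and is the counterpart of the gauge-fixed Hessian in \cite{FKS}. The reduction to transverse traceless tensors goes back to Berger and Ebin \cite{BE}; our proof of it borrows from physics the Fierz--Pauli constraint and the usual inversion of the Proca operator. What we contribute is the direct path from the structure equations to the theorem.

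In \S\ref{cartan} we differentiate the structure equations. In \S\ref{tt} we compute the derivative of the 3-form and fix the gauge, and \S\ref{proof} draws the conclusion.

\subsection{Remark}

The saving comes from linearising the curvature operator instead of the Ricci tensor. The variation of curvature is the exterior derivative of the variation of the connection, so it is ready to be integrated by parts, and no derivatives of $h$ have to be commuted. Since we only ever apply the curvature operator to self-dual forms, $R_-$ never enters and there is nothing to cancel.

\section{From Cartan's equations to the variation of curvature}\label{cartan}

In this section $(M,g)$ is an oriented Riemannian 4-manifold and $h$ is a symmetric 2-tensor. The indices $p,q,r$ refer to a local oriented orthonormal coframe $\theta^1,\dots,\theta^4$ and are summed when repeated. We write 2-forms as $\omega=\frac12\omega_{pq}\theta^p\wedge\theta^q$, and set
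\[
(\diff^*\omega)_q=-\nabla_p\omega_{pq},\qquad (\delta h)_q=-\nabla_ph_{pq}.
\]
We say $h$ is \emph{transverse traceless} if $\delta h=0$ and $\tr h=0$.

To each 2-form $\omega$ we associate a 2-form $\hat h\omega$ and a 1-form $a(\omega)$:
\begin{equation}\label{defs}
(\hat h\omega)_{pq}=\tfrac12\big(h_{pr}\omega_{rq}+\omega_{pr}h_{rq}\big),
\qquad
a(\omega)_r=\tfrac12\,\omega_{pq}\nabla_qh_{pr}.
\end{equation}
Neither formula differentiates $\omega$, so $\hat h\colon\Lambda^2\to\Lambda^2$ and $a\colon\Lambda^2\to\Lambda^1$ are bundle maps.

\subsection{A 4-dimensional fact}

\begin{lemma}\label{algebra}
If $\tr h=0$, then $\hat h$ maps $\Lambda^+$ into $\Lambda^-$, and $\sum_i|\hat h\omega_i|^2=\frac14|h|^2$ for every orthonormal basis $\omega_1,\omega_2,\omega_3$ of $\Lambda^+$.
\end{lemma}

\begin{proof}
Choose the coframe to diagonalise $h$ at the given point, with eigenvalues $h_1,\dots,h_4$. Then $\theta^p\wedge\theta^q$ is an eigenvector of $\hat h$ with eigenvalue $\frac12(h_p+h_q)$. As $h_3+h_4=-(h_1+h_2)$,
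\[
\hat h(\theta^1\wedge\theta^2+\theta^3\wedge\theta^4)=\tfrac12(h_1+h_2)(\theta^1\wedge\theta^2-\theta^3\wedge\theta^4),
\]
and likewise after cyclically permuting $2,3,4$. This proves the first claim. The sum in the second does not depend on the basis, so it equals $\frac14\sum_{p=2}^4(h_1+h_p)^2=\frac14\sum_{p=1}^4h_p^2$.
\end{proof}

\subsection{The linearised structure equations}

For small $t$, let $u_t$ be the positive square root of the endomorphism $\Id+th$ of $TM$, so that $g_t=g(u_t\,\cdot\,,u_t\,\cdot\,)$. The forms $\theta_t^p=u_t^*\theta^p$ are an oriented orthonormal coframe for $g_t$. Writing a dot for the $t$-derivative at $t=0$, we have
\begin{equation}\label{dots}
\dot\theta^p=\tfrac12h_{pr}\theta^r,\qquad \frac{\diff}{\diff t}\Big|_{t=0}u_t^*\omega=\hat h\omega .
\end{equation}
Let $\cR_t=(u_t^*)^{-1}\circ\Rm(g_t)\circ u_t^*$. In other words, the matrix of $\cR_t$ in the coframe $\theta$ is the matrix of $\Rm(g_t)$ in the coframe $\theta_t$.

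\begin{lemma}\label{variation}
Let $\omega$ be a 2-form with $\nabla\omega=0$ at a point $x$. Then, at $x$,
\begin{align}
\diff\big(a(\omega)\big)&=\hat h(\Rm\omega)+\dot\cR\,\omega, \label{da}\\
\diff^*(\hat h\omega)&=a(\omega)\qquad\text{provided }\delta h=0. \label{dsigma}
\end{align}
\end{lemma}

\begin{proof}
The Levi-Civita connection forms $\Gamma^t_{pq}=-\Gamma^t_{qp}$ of $g_t$ satisfy Cartan's equations
\[
\diff\theta_t^p+\Gamma^t_{pq}\wedge\theta_t^q=0,
\qquad
\Rm(g_t)(\theta_t^p\wedge\theta_t^q)=\diff\Gamma^t_{pq}+\Gamma^t_{pr}\wedge\Gamma^t_{rq}.
\]
By~\eqref{dots}, the derivative of the first equation is
\[
\tfrac12\nabla_qh_{pr}\,\theta^q\wedge\theta^r+\dot\Gamma_{pq}\wedge\theta^q=0 .
\]
Since $h$ is symmetric, this is solved by $\dot\Gamma_{pq}=\frac12(\nabla_qh_{pr}-\nabla_ph_{qr})\theta^r$. There is only one solution which is skew in $p,q$, just as for the Levi-Civita connection itself. Hence $\frac12\omega_{pq}\dot\Gamma_{pq}=a(\omega)$ on the whole domain of the coframe.

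Multiplying the second equation by $\frac12\omega_{pq}$ gives
\[
u_t^*(\cR_t\,\omega)=\tfrac12\omega_{pq}\big(\diff\Gamma^t_{pq}+\Gamma^t_{pr}\wedge\Gamma^t_{rq}\big).
\]
Choose the coframe so that $\Gamma^0_{pq}=0$ at $x$; then also $\diff(\omega_{pq})=0$ at $x$. Differentiate in $t$ and evaluate at $x$. The left side gives $\hat h(\Rm\omega)+\dot\cR\,\omega$, by~\eqref{dots}. The right side gives $\frac12\omega_{pq}\,\diff\dot\Gamma_{pq}=\diff(a(\omega))$. This proves~\eqref{da}.

Finally, at $x$ we have
\[
\diff^*(\hat h\omega)_q=\tfrac12(\delta h)_r\,\omega_{rq}+\tfrac12\omega_{rp}\nabla_ph_{rq},
\]
and the last term is $a(\omega)_q$. This proves~\eqref{dsigma}.
\end{proof}

\section{Deformations in transverse traceless gauge}\label{tt}

From now on $M$ is compact and $\Ric(g)=\Lambda g$.

\subsection{The identity after gauge fixing}

Given a local orthonormal frame $\omega_1,\omega_2,\omega_3$ of $\Lambda^+$, put
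\[
\sigma_i=\hat h\omega_i,\qquad a_i=a(\omega_i),\qquad \eta=\sum_ia_i\wedge\sigma_i .
\]
Because $\hat h$ and $a$ are bundle maps, $\eta$ does not depend on the frame. It is therefore a smooth 3-form on all of $M$.

\begin{proposition}\label{identity}
Let $h$ be a transverse traceless infinitesimal Einstein deformation. If at a point $x$ the $\omega_i$ are eigenvectors of $R_+$, with eigenvalues $\lambda_i$, then at $x$
\begin{equation}\label{deta}
\diff\eta=\sum_i\big(|a_i|^2-\lambda_i|\sigma_i|^2\big)\,\dvol .
\end{equation}
\end{proposition}

\begin{proof}
The Levi-Civita connection preserves $\Lambda^+$, so we may extend the $\omega_i$ from $x$ by radial parallel transport. Then $\nabla\omega_i=0$ at $x$ and Lemma~\ref{variation} applies. By Lemma~\ref{algebra}, each $\sigma_i$ is anti-self-dual.

Since $\Ric(g_t)=\Lambda g_t+O(t^2)$, the trace-free Ricci tensor of $g_t$ is $O(t^2)$, and so is the block $C$ of $\cR_t$. Hence $\Rm\omega_i=\lambda_i\omega_i$ at $x$, and $\dot\cR\,\omega_i$ is self-dual. Equation~\eqref{da} now says that the anti-self-dual part of $\diff a_i$ at $x$ is $\lambda_i\sigma_i$. Therefore
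\[
\diff a_i\wedge\sigma_i=-\lambda_i|\sigma_i|^2\,\dvol .
\]

Next, \eqref{dsigma} gives $a_i=\diff^*\sigma_i=-{*}\diff{*}\sigma_i={*}\diff\sigma_i$ at $x$. As $*^2=-1$ on 3-forms, $\diff\sigma_i=-{*}a_i$ and so
\[
-a_i\wedge\diff\sigma_i=|a_i|^2\,\dvol .
\]
Adding the last two displays and summing over $i$ gives~\eqref{deta}.
\end{proof}

\subsection{Gauge fixing}

\begin{proposition}\label{gauge}
Suppose $\Lambda<0$. For every infinitesimal Einstein deformation $h$ there is a vector field $v$ such that $h-L_vg$ is a transverse traceless infinitesimal Einstein deformation.
\end{proposition}

\begin{proof}
Put $\beta(h)=\delta h+\diff\tr h$ and $m=-2\Lambda>0$, and identify vector fields with 1-forms. By the Ricci identity,
\begin{align*}
\beta(L_vg)_q&=-\nabla_p(\nabla_pv_q-\nabla_qv_p)-2(\nabla_p\nabla_q-\nabla_q\nabla_p)v_p\\
&=(\diff^*\diff v+mv)_q .
\end{align*}
Let $\Delta=\diff^*\diff+\diff\diff^*$. The operator $\Delta+m$ is elliptic, self-adjoint and strictly positive, hence invertible on smooth 1-forms. Since $(\diff^*\diff+m)(1+m^{-1}\diff\diff^*)=\Delta+m$, the vector field
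\[
v=(1+m^{-1}\diff\diff^*)(\Delta+m)^{-1}\beta(h)
\]
satisfies $\beta(L_vg)=\beta(h)$. So $k=h-L_vg$ has $\beta(k)=0$. It also has $D_g(k)=0$, because $D_g(L_vg)=L_v(\Ric(g)-\Lambda g)=0$.

It follows that the scalar curvature of $g+tk$ is $4\Lambda+O(t^2)$. On the other hand, the standard formula for the first variation of scalar curvature \cite[Theorem 1.174(e)]{Besse} is
\[
\diff^*\diff\tr k+\diff^*\delta k-\langle\Ric,k\rangle=\diff^*\beta(k)-\Lambda\tr k .
\]
Hence $\tr k=0$, and then $\delta k=\beta(k)=0$.
\end{proof}

\section{The proof of local rigidity}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Changing the orientation if necessary, we may assume that $R_+$ is negative definite. Then $\Lambda=\tr R_+<0$. By Proposition~\ref{gauge}, it is enough to show that a transverse traceless infinitesimal Einstein deformation $h$ vanishes. All the $\lambda_i$ are negative, so by Proposition~\ref{identity} the 4-form $\diff\eta$ is everywhere non-negative. Its integral is zero by Stokes' theorem, so it vanishes identically. Thus $\sigma_1=\sigma_2=\sigma_3=0$ at every point, and Lemma~\ref{algebra} gives $h=0$.
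\end{proof}

\begin{remark*}
The same calculation recovers Artacho's stability theorem \cite{Artacho}. Let $h$ be any transverse traceless tensor. In the notation of~\eqref{defs}, the block $C$ in~\eqref{blocks} is the restriction to $\Lambda^+$ of $\widehat{\Ric^0}$, where $\Ric^0$ is the trace-free Ricci tensor. So the anti-self-dual part of $\dot\cR\,\omega_i$ is $\hat k\omega_i$, where $k$ is the trace-free part of $D_g(h)$. By the polarised form of Lemma~\ref{algebra}, this adds $-\frac14\langle D_g(h),h\rangle\,\dvol$ to the right side of~\eqref{deta}. Hence
\[
\int_M\langle D_g(h),h\rangle\,\dvol=4\int_M\sum_i\big(|a_i|^2-\lambda_i|\sigma_i|^2\big)\,\dvol ,
\]
which is positive when $R_+<0$ and $h\neq0$. This is the identity one gets by pairing~\eqref{BR} with $h$.
\end{remark*}

\end{document}
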